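\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\title{On the structure of stationary subsolutions and critical Coulomb measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study subharmonic $H^1$ functions in dimension $n\geq3$ that are critical for the Dirichlet energy under inner variations. No continuity is assumed, and nothing is prescribed about the set where the function fails to be harmonic. We prove that, near $\Delta u$-almost every point, $u=c+|h|$ with $h$ harmonic and $\nabla h\neq0$. Thus $\Delta u$ is carried by countably many analytic level hypersurfaces. The theorem allows a bounded source term. It shows that every finite-energy critical measure of the Coulomb energy, in an external field with bounded Laplacian, is the sum of an explicit bounded density and a measure on a $C^{1,s}$ hypersurface. The main tool is a Weiss formula that holds wherever $u$ can be touched from below.
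\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be open, and let
\[
 T(u)=|\nabla u|^2I-2\nabla u\otimes\nabla u
\]
be the stress tensor of $u\in H^1_\loc(\Om)$. Stationary solutions of Bernoulli-type free boundary problems satisfy
\begin{equation}\label{eq chi}
 \int_\Om\bigl(T(u):DX+\chi\diver X\bigr)\,dx=0
 \quad\text{for all }X\in C_c^\infty(\Om;\R^n),
\end{equation}
where $\chi$ is a bounded phase. Their regularity theory \cite{CL,TT,KW,R} combines \eqref{eq chi} with a second hypothesis: $u$ is harmonic outside one prescribed level set, so that $u\Delta u=0$. The Almgren and Weiss monotonicity formulae need both. With both in force, Restrepo \cite{R} showed that H\"older continuous one-phase solutions are Lipschitz. For constant $\chi$, H\"older continuity follows from Lee's theorem on stationary multivalued maps \cite{Lee}.

In the plane the second hypothesis can be dropped, because for constant $\chi$ the identity \eqref{eq chi} says that $(\partial_zu)^2$ is holomorphic. Rodiac \cite{Rodiac} used this to prove that, if $\Delta u$ is a measure, then it is carried by smooth curves along which $u$ is constant. So the free boundary is produced by stationarity and need not be postulated. Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR} gave a similar description of critical measures of the logarithmic energy. De Philippis, Hirsch and Nahon \cite{DHN} obtained Lipschitz regularity in the plane for the Bernoulli phase. For $n\geq3$, the question of what regularity follows from stationarity without harmonicity is raised in \cite[Section 1.1]{R}, already for constant $\chi$.

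We prove a structure theorem in every dimension for subsolutions. Given $f\in L^\infty_\loc(\Om)$, we call $u\in H^1_\loc(\Om)$ a \emph{stationary subsolution with source $f$} if
\begin{equation}\label{eq stat}
 \mu:=\Delta u+f\geq0,\qquad
 \int_\Om T(u):DX=-2\int_\Om f\,X\cdot\nabla u
 \quad\text{for all }X\in C_c^\infty(\Om;\R^n).
\end{equation}
The second condition is the weak form of $\mu\nabla u=0$. If $f=F'(u)$, it is \eqref{eq chi} with $\chi=-2F(u)$. The principal case is $f=0$.

A point $z\in\spt\mu$ is \emph{regular} if, in a neighborhood of $z$,
\begin{equation}\label{eq regular}
 u=c+|h|,\qquad \Delta h=-f\sign h,\qquad h(z)=0,\quad\nabla h(z)\neq0,
\end{equation}
for a constant $c$ and a function $h$. Such an $h$ is $C^{1,s}$ for every $s<1$. Hence the set $\mathcal R$ of regular points is a $C^{1,s}$ hypersurface, relatively open in $\spt\mu$, and $|\nabla u|$ extends continuously to it.

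\begin{theorem}\label{thm main}
Let $n\geq3$ and let $u$ be a stationary subsolution with source $f$. Then
\begin{equation}\label{eq main}
 \mu=f\,\one_{\{\nabla u=0\}}\,dx+2|\nabla u|\,\Hn\res\mathcal R.
\end{equation}
In particular, suppose that $u\in H^1_\loc(\Om)$ is subharmonic and $\diver T(u)=0$. Then there is a relatively closed set $S\subset\spt\Delta u$, of $\Delta u$-measure zero, such that near each point of $\Om\setminus S$ either $u$ is harmonic, or $u=c+|h|$ with $h$ harmonic and $\nabla h\neq0$. The measure $\Delta u$ is $(n-1)$-rectifiable and is carried by countably many analytic hypersurfaces, on each of which $u$ is constant.
\end{theorem}

The theorem can also be read as a statement about measures. Let $\Phi$ be the fundamental solution of $-\Delta$.

\begin{corollary}\label{cor coulomb}
Let $n\geq3$ and $V\in C^1(\R^n)$ with $\Delta V\in L^\infty_\loc$. Let $\mu\geq0$ be a compactly supported measure for which
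\[
 I_V(\mu)=\iint\Phi(x-y)\,d\mu(x)\,d\mu(y)+2\int V\,d\mu
\]
is finite, and assume that $\frac{d}{dt}\big|_{t=0}I_V((\mathrm{id}+tX)_\#\mu)=0$ for all $X\in C_c^\infty(\R^n;\R^n)$. Then \eqref{eq main} holds with $u=-(\Phi*\mu+V)$ and $f=\Delta V$. Thus the singular part of $\mu$ is carried by a $C^{1,s}$ hypersurface on which the total potential is locally constant and has equal normal derivatives into the two sides.
\end{corollary}

For $V=-\Phi*\nu$, with $\nu$ a bounded compactly supported density, the corollary concerns critical points of the Coulomb discrepancy; compare \cite{BV}. Critical measures are also local versions of the reflectionless measures of Jaye and Nazarov \cite{JN}. That theory starts from the growth bound $\mu(B_r)\leq Cr^{n-1}$; see \cite{Tolsa} for recent rectifiability criteria in terms of the Riesz transform. Here we assume only finite energy. A priori, $\mu$ could live on a set of any dimension between $n-2$ and $n$, and its Riesz transform need not exist on the support.

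\subsection{On the sharpness of the statement}

Some hypothesis beyond stationarity is needed. Every Lipschitz function $u=g(x_1)$ with $|g'|=1$ almost everywhere is stationary, and such a function can be nowhere $C^1$. The absolutely continuous part in \eqref{eq main} occurs in the obstacle problem. Singular points also occur: for $u=r^{3/2}|\cos(3\theta/2)|$, extended constantly in $n-2$ variables, $S$ has dimension $n-2$.

The level of $u$ can vary from one component of $\mathcal R$ to another. Let $q(z)=(z^2-1)(z^2-4)$ and $0<a<1$, and take the branch $\sqrt q\sim z^2$ outside $[-2,-1]\cup[1,2]$. The equation $2\partial_zu=-(z-a)\sqrt q$ defines a stationary subharmonic function with different values on the two slits. So the problem does not reduce to $u\Delta u=0$ by subtracting a constant.

Two natural questions are not settled here. Near $S$ we obtain only H\"older continuity of $u$, not Lipschitz continuity. We also prove no bound on the Hausdorff dimension of $S$.

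\subsection{Proof strategy}

Centered at a point $z$, the derivative of the Weiss energy contains the term $\int_{B_r(z)}(u-u(z))\,d\mu$, which has no sign. Suppose, however, that a paraboloid touches $u$ from below at $z$. Its linear part contributes an exact derivative and its quadratic part an integrable error. This restores monotonicity at contact points and leads to a lower bound for the Weiss energy there (Proposition~\ref{prop contact}).

We use this bound twice. By a lemma of Imbert and Silvestre \cite{IS}, a solution with $f=0$ that is not harmonic has a contact point on $\spt\mu$ with nonzero slope. Blowing up there gives a ball in which $u$ is close to a wedge $|x\cdot e|$. Next, we prove that solutions close to a wedge are regular. In the linearization, the tangential energy and the variation of the level survive at first order, as measures on a hyperplane. The bound at contact points forces the first to vanish and the level to be constant. A covering argument then shows that regular points carry the whole singular part of $\mu$.

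All of this requires strong compactness. We obtain it by replacing $T(u)$ with a positive semidefinite stress of Irving--Kirkwood type and applying Serre's compensated integrability inequality \cite{Serre}. Serre used this stress for the Vlasov--Poisson equation in \cite{Serre2}.

\subsection{Organization of the paper}

Section~\ref{sec compact} contains the preliminary estimates, Section~\ref{sec contact} treats contact points, and Section~\ref{sec flat} treats solutions close to a wedge. Theorem~\ref{thm main} and Corollary~\ref{cor coulomb} are proved in Section~\ref{sec proof}.

\subsection{Notation and conventions}

We assume $n\geq3$ and write $\sigma_n=\Hn(\partial B_1)$, so that $\Phi(x)=|x|^{2-n}/((n-2)\sigma_n)$. A \emph{solution} is a pair $(u,f)$ satisfying \eqref{eq stat}, and $\|f\|$ is the $L^\infty$ norm on its domain. The class of solutions is invariant under rotations and under the rescalings
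\[
 (u,f)\longmapsto\Bigl(\frac{u(z+r\,\cdot)-c}{\lambda},\ \frac{r^2f(z+r\,\cdot)}{\lambda}\Bigr),\qquad r,\lambda>0.
\]
We write $x=(x',x_n)$, and primes refer to $\R^{n-1}$. Constants depend only on $n$ unless we say otherwise.

\section{Compactness and H\"older continuity}\label{sec compact}

\subsection{Basic identities}

For $\phi\in W^{2,2}_\loc$ and compactly supported $X$, integration by parts gives
\begin{equation}\label{eq ibp}
 \int T(\phi):DX=2\int\Delta\phi\,X\cdot\nabla\phi.
\end{equation}
Put $D(r)=r^{2-n}\int_{B_r}|\nabla u|^2$ and $P(r)=r^{3-n}\int_{\partial B_r}(\partial_\nu u)^2$. Radial fields in \eqref{eq stat} give, for almost every $r$,
\begin{equation}\label{eq poh}
 rD'(r)=2P(r)+2r^{2-n}\int_{B_r}f\,x\cdot\nabla u.
\end{equation}

Let $\nu\geq0$ be a compactly supported measure with $I(\nu):=\iint\Phi(x-y)\,d\nu\,d\nu<\infty$. Its potential $v=-\Phi*\nu$ satisfies $\Delta v=\nu$ and $\int|\nabla v|^2=I(\nu)$. Define the matrix-valued measure
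\[
 A_\nu=\frac1{\sigma_n}\iint\int_0^1\frac{(x-y)\otimes(x-y)}{|x-y|^n}\,\delta_{y+t(x-y)}\,dt\,d\nu(x)\,d\nu(y).
\]
It is positive semidefinite, and its trace has total mass $(n-2)I(\nu)$.

\begin{lemma}[Positive stress]\label{lemma stress}
For $X\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{eq chord}
 \int T(v):DX=\int DX:dA_\nu=\frac1{\sigma_n}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^n}\,d\nu\,d\nu.
\end{equation}
Moreover, $A_\nu(\R^n)=\int T(v)$.

Suppose that $u\in H^1_\loc(\Om)$, $f\in L^\infty_\loc(\Om)$ and $\mu=\Delta u+f\geq0$. For a ball $B\subset\subset\Om$, let $\nu=\mu\res B$ and $w=u-v$. Then $I(\nu)<\infty$ and $\Delta w=-f$ in $B$. For $X\in C_c^\infty(B;\R^n)$, the identity in \eqref{eq stat} is equivalent to
\begin{equation}\label{eq force}
 \int DX:dA_\nu=-2\int X\cdot\nabla w\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\nu$, \eqref{eq chord} follows from \eqref{eq ibp} by symmetrizing in $x$ and $y$. In general, let $\nu_\eps$ and $v_\eps$ be radial mollifications. The last kernel in \eqref{eq chord} is continuous off the diagonal and bounded by $C_X\Phi(x-y)$. Its mollifications have the same bound because $\Phi$ is superharmonic. Dominated convergence gives \eqref{eq chord}. Taking linear fields cut off at a radius tending to infinity gives $A_\nu(\R^n)=\int T(v)$.

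If $\eta\geq\one_B$ is a smooth cutoff, then $\eta\mu\in H^{-1}$, so $I(\nu)\leq I(\eta\mu)<\infty$. Also $w\in W^{2,2}_\loc(B)\cap C^1(B)$. Apply \eqref{eq ibp} to $v_\eps+w$ and let $\eps\to0$ to obtain
\[
 \int T(u):DX+2\int fX\cdot\nabla u=\int DX:dA_\nu+2\int X\cdot\nabla w\,d\mu.\qedhere
\]
\end{proof}

\subsection{Estimates and compactness}

We use the following theorem of Serre \cite{Serre,Serre2}. If $d\geq2$ and $A$ is a smooth, compactly supported field of symmetric positive semidefinite $d\times d$ matrices on $\R^d$, then
\begin{equation}\label{eq serre}
 \int(\det A)^{\frac1{d-1}}\leq C_d\Bigl(\int|\diver A|\Bigr)^{\frac d{d-1}}.
\end{equation}

\begin{lemma}[No concentration]\label{lemma noconc}
Let $(u,f)$ be a solution in $B_2$ with $\|\nabla u\|_{L^2(B_2)}+\|f\|\leq1$. Then
\[
 \iint_{\{x,y\in B_{1/2}:\,|x-y|<r\}}\Phi(x-y)\,d\mu\,d\mu\leq Cr^{1/n}.
\]
\end{lemma}

\begin{proof}
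Apply Lemma~\ref{lemma stress} with $B=B_1$. Then $\mu(B_1)+I(\nu)\leq C$, and $|\nabla w|\leq C$ in $B_{3/4}$. Fix $0\leq\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{5/8}$. Let $\pi_i:\R^n\to\R^{n-1}$ delete the $i$th coordinate. Let $A^i$ be the push-forward under $\pi_i$ of $\zeta A_\nu$ with its $i$th row and column deleted. Testing \eqref{eq force} with $X=\zeta\,Y\circ\pi_i$, where $Y$ has zero $i$th component, shows that $\diver A^i$ is a measure of mass at most $C$.

We may assume that $r$ is small. Consider the half-open cubes $Q$ of a grid of side $r$ that meet $B_{1/2}$. Put $a_Q=r^{2-n}\mu(Q)$ and $A_Q=A_{\mu\res Q}(\R^n)$. Since $Q$ is convex, $A_\nu(Q)\geq A_Q$. If $v_Q$ is the potential of $\mu\res Q$ and $\xi_1,\dots,\xi_n$ is an orthonormal basis, then
\[
 A_Q\xi_1\cdot\xi_1+A_Q\xi_2\cdot\xi_2=2\sum_{j\geq3}\int(\partial_{\xi_j}v_Q)^2\geq c\,r^{n-2}a_Q^2.
\]
The inequality holds because $\partial_{\xi_3}v_Q\geq c\,r^{1-n}\mu(Q)$ on a ball of radius $r$ at distance $Cr$ from $Q$ in the direction $\xi_3$. Thus the $n-1$ largest eigenvalues of $A_Q$ are at least $cr^{n-2}a_Q^2$. Consequently, some principal minor of order $n-1$ is at least $c(r^{n-2}a_Q^2)^{n-1}$.

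Mollify $A^i$ with a kernel that is at least $cr^{1-n}$ on $B'_{\sqrt n\,r}$, and apply \eqref{eq serre} with $d=n-1$. By Minkowski's determinant inequality, $\det^{1/(n-2)}$ is superadditive on positive semidefinite matrices of order $n-1$. Summing over $i$, we get
\[
 \sum_Q r^{n-1}\Bigl(\frac{a_Q^2}{r}\Bigr)^{\frac{n-1}{n-2}}\leq C,
 \qquad\text{that is,}\qquad
 \sum_Qr^{n-2}a_Q^{\frac{2(n-1)}{n-2}}\leq Cr^{\frac1{n-2}}.
\]
Since $\sum_Qr^{n-2}a_Q\leq C$, H\"older's inequality gives $r^{2-n}\sum_Q\mu(Q)^2=\sum_Qr^{n-2}a_Q^2\leq Cr^{1/n}$. This bounds the integral over $r/2\leq|x-y|<r$. Summing over dyadic scales finishes the proof.
\end{proof}

\begin{proposition}[Compactness]\label{prop compact}
There is $\alpha=\alpha(n)\in(0,1)$ such that every solution is locally $C^\alpha$. For a solution in $B_2$ and $B_r(z)\subset B_{3/2}$,
\begin{equation}\label{eq holder}
 \osc_{B_r(z)}u+\Bigl(r^{2-n}\int_{B_r(z)}|\nabla u|^2\Bigr)^{1/2}+r^{2-n}\mu(B_r(z))\leq Cr^\alpha\bigl(\osc_{B_2}u+\|f\|\bigr).
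\end{equation}
The same holds with $\|\nabla u\|_{L^2(B_2)}$ in place of $\osc_{B_2}u$.

Let $(u_k,f_k)$ be solutions, with $f_k$ locally bounded and $u_k$ bounded in $H^1_\loc$ or in $L^\infty_\loc$. Then a subsequence converges to a solution $(u,f)$. Here $f_k\to f$ weakly-$*$, and $u_k\to u$ locally uniformly and strongly in $H^1_\loc$.
\end{proposition}

\begin{proof}
We first prove strong convergence under an $H^1$ bound, working in $B_2$. Pass to weak limits and fix $0\leq\eta\in C_c^\infty(B_{1/2})$. Lemma~\ref{lemma noconc} and the weak convergence of $\mu_k$ give $I(\eta\mu_k)\to I(\eta\mu)$. Hence the potentials $v_k$ of $\eta\mu_k$ converge strongly in $H^1_\loc$. Where $\eta=1$, the functions $u_k-v_k$ have bounded Laplacian, so they also converge strongly. Thus \eqref{eq stat} passes to the limit.

Next we claim that there is $c_0\in(0,1/2)$ such that a solution in $B_1$ with $D(1)\leq1$ and $\|f\|\leq c_0$ has $D(1/2)\leq1-c_0$. Otherwise we obtain a limit with $f=0$ and $D(1/2)\geq1\geq D(1)$. By \eqref{eq poh}, $D$ is constant on $[1/2,1]$ and $\partial_\nu u=0$ in the annulus. A subharmonic function on the sphere is constant, so $\nabla u=0$ in the annulus. Then $D(1)=2^{2-n}D(1/2)$, a contradiction.

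It follows that $\max\{D(r),c_0^{-2}r^4\|f\|^2\}$ decreases by the factor $1-c_0$ when $r$ is halved, at every center. Morrey's lemma gives the H\"older estimate in terms of the energy. Testing $\Delta u\geq-f$ with $\eta^2(u-\inf u)$ bounds the energy by the oscillation. Testing $\mu=\Delta u+f$ with a cutoff gives the bound on $\mu$. The remaining assertions follow from Arzel\`a--Ascoli.
\end{proof}

\subsection{Solutions close to a linear function}

The next result is a local counterpart of the collapse lemma of \cite{JN}.

\begin{lemma}\label{lemma linear}
There is $\eps_0>0$ such that a solution in $B_2$ with $\|u-x_n\|_{L^\infty(B_2)}+\|f\|\leq\eps_0$ has $\mu(B_{1/2})=0$.
\end{lemma}

\begin{proof}
Let $r_j=(1+2^{-j})/2$ and $m_j=\mu(B_{r_j})$. Let $w_j$ be the function $w$ of Lemma~\ref{lemma stress} for $B=B_{r_j}$. We have $m_0\leq C\eps_0$, and hence $|\nabla w_0-e_n|\leq C\eps_0$ in $B_{3/4}$. Estimating the field of each shell $B_{r_i}\setminus B_{r_{i+1}}$ gives
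\begin{equation}\label{eq shells}
 |\nabla w_j-e_n|\leq C\eps_0+C\sum_{i<j}2^{(n-1)i}m_i\quad\text{in }B_{r_{j+1}}.
\end{equation}
By \eqref{eq holder}, on $B_{r_j}$ we have
\[
 \Phi*(\mu\res B_{r_j})\leq C\int_0^\infty\min\{m_j,r^{n-2+\alpha}\}\,r^{1-n}dr\leq Cm_j^\kappa,\qquad \kappa=\frac{\alpha}{n-2+\alpha}.
\]
Suppose that the right side of \eqref{eq shells} is at most $1/2$. Take $X=\phi e_n$ in \eqref{eq force}, where $\phi$ is a cutoff between $B_{r_{j+2}}$ and $B_{r_{j+1}}$. This yields $m_{j+2}\leq C2^jm_j^{1+\kappa}$.

Fix $N\geq2^n$ with $N^\kappa\geq2$, then $\delta$ small, and then $\eps_0$ so small that $m_0\leq\delta/N$. By induction, the right side of \eqref{eq shells} stays below $1/2$ and $m_j\leq\delta N^{-j}$ for all $j$.
\end{proof}

We will use the lemma in the following form. Suppose that $u_k\to u$ locally uniformly, $\|f_k\|\to0$, and $u$ is differentiable at $z$ with $\nabla u(z)\neq0$. Then $\spt\mu_k$ avoids a fixed neighborhood of $z$ for all large $k$.

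\section{Contact points}\label{sec contact}

\subsection{Rigidity}

We need the following result of Restrepo \cite[Lemma 2.11]{R}, proved by dimension reduction. Let $U\in H^1_\loc(\R^n)$ be nonzero, locally H\"older continuous, homogeneous of degree $\gamma>0$, and harmonic in $\{U\neq0\}$, with $\diver T(U)=0$. Then $\gamma\geq1$. If $\gamma=1$, then $|U|=c|x\cdot e|$ for some $c>0$ and some unit vector $e$. We call such a function $c|x\cdot e|$ a \emph{wedge}.

\begin{lemma}\label{lemma rigid}
Let $(U,0)$ be a solution in $\R^n$ with $U\geq0$, $U(0)=0$ and $U\not\equiv0$. Put $H(r)=r^{1-n}\int_{\partial B_r}U^2$. If $D(r)=\gamma H(r)$ for all $r>0$ and some $\gamma\leq1$, then $\gamma=1$ and $U$ is a wedge.
\end{lemma}

\begin{proof}
Clearly $\gamma>0$. Let $G(r)=r^{2-n}\int_{\partial B_r}U\partial_\nu U=rH'(r)/2$. Differentiating $D=\gamma H$ gives $P=\gamma G$. Integration by parts gives
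\[
 G=\gamma H+r^{2-n}\int_{B_r}U\,d\mu\geq\gamma H.
\]
On the other hand, $G^2\leq PH=\gamma GH$. Therefore $G=\gamma H$ and $U\mu=0$, so $U$ is harmonic in $\{U>0\}$. Also $P-2\gamma G+\gamma^2H=0$, which says that $U$ is homogeneous of degree $\gamma$. The quoted result applies.
\end{proof}

\subsection{Weiss monotonicity at contact points}

In this subsection $(u,f)$ is a solution in $B_2$, $K\geq0$, and
\begin{equation}\label{eq touch}
 u(0)=0,\qquad u\geq p\cdot x-K|x|^2\ \text{ in }B_1,\qquad\osc_{B_2}u\leq1,\qquad\Lambda:=K+\|f\|\leq1.
\end{equation}
In particular $|p|\leq2$. Let $w=u-p\cdot x$ and, for $0<r\leq1$, set
\begin{align*}
 M(r)&=r^{-n-1}\int_{\partial B_r}w^2,&
 W(r)&=r^{-n}\int_{B_r}|\nabla w|^2-M(r),\\
 L(r)&=r^{-n-1}\int_{\partial B_r}(p\cdot x)\,w,&
 Q(r)&=r^{1-n}\int_{\partial B_r}\Bigl(\partial_\nu w-\frac wr\Bigr)^2,\\
 E(r)&=r^{-n}\int_{B_r}(w+K|x|^2)\,d\mu,&
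 Y(r)&=|p|\sqrt{M(r)}+\Lambda r^\alpha.
\end{align*}
Note that $E\geq0$, $W\geq-M$ and $|L|\leq CY$. By Cauchy--Schwarz, $(rM')^2\leq4MQ$.

\begin{lemma}[Weiss formula]\label{lemma weiss}
There is $C_1$ such that $Z=2L-W-C_1\Lambda r^\alpha$ satisfies, for almost every $r$,
\begin{equation}\label{eq weiss}
 -rZ'\geq2Q+2E,\qquad rM'=2W+2E+O(\Lambda r^\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Neither $W$ nor $Q$ changes if $w$ is replaced by $u$. Since $u$ is continuous, we have $\int_{\partial B_r}u\partial_\nu u=\int_{B_r}|\nabla u|^2+\int_{B_r}u\Delta u$ for almost every $r$, and likewise for $w$. Together with \eqref{eq poh} and Green's identity, this gives
\begin{gather*}
 rW'=2Q+2r^{-n}\int_{B_r}u\,\Delta u+2r^{-n}\int_{B_r}f\,x\cdot\nabla u,\\
 rL'=r^{-n}\int_{B_r}(p\cdot x)\,\Delta u,\qquad
 rM'=2W+2r^{-n}\int_{B_r}w\,\Delta u.
\end{gather*}
By \eqref{eq holder}, $r^{-n}\int_{B_r}w\Delta u=E+O(\Lambda r^\alpha)$ and $r^{-n}\int_{B_r}f\,x\cdot\nabla u=O(\Lambda r^\alpha)$. Hence $r(W-2L)'=2Q+2E+O(\Lambda r^\alpha)$, and both assertions follow.
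\end{proof}

\begin{proposition}[Lower bound at contact points]\label{prop contact}
Under \eqref{eq touch}, $Z\leq CY$ on $(0,1]$. Consequently,
\begin{equation}\label{eq contact}
 W\geq-CY\qquad\text{and}\qquad rM'\geq-CY.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $Z(r_0)>C_2Y(r_0)$, where $C_2$ is a large dimensional constant. We will show that the frequency then tends to a limit smaller than one. By monotonicity, $Z\geq Z(r_0)>0$ on $(0,r_0]$. Put $\vartheta=Y/Z$ and $g=-rM'/2$, and denote by a dot the derivative in $t=-\log r$.

Consider an interval $[r_1,r_0]$ on which $\vartheta\leq2/C_2$. We have $-W=Z+O(Y)$, $-W\leq M$, and $g+E=-W+O(Y)$. Hence
\begin{equation}\label{eq ode1}
 Z\leq2M,\qquad(1-C\vartheta)Z\leq g+E\leq(1+C\vartheta)M.
\end{equation}
Moreover, $\dot M=2g$ and $\dot Z\geq2g^2/M+2E$. Where $g>0$, it follows that
\[
 \dot Z\geq\frac{2g}M\Bigl(g+E\,\frac Mg\Bigr)\geq\frac{\dot M}M\cdot\frac{1-C\vartheta}{1+C\vartheta}\,Z.
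\]
Since $\dot Z\geq0$, for either sign of $g$ we get
\begin{equation}\label{eq ode2}
 \frac{\dot M}M\leq(1+C\vartheta)\frac{\dot Z}Z.
\end{equation}
If $C_2$ is large, this makes $M/Z^{3/2}$ nonincreasing in $t$, and therefore
\[
 \vartheta\leq\vartheta(r_0)\bigl(Z(r_0)/Z\bigr)^{1/4}<1/C_2.
\]
By continuity, these inequalities hold on all of $(0,r_0]$.

In the rest of the proof, constants may depend on $u$ and $r_0$. Inserting the bound for $\vartheta$ in \eqref{eq ode2} shows that $\log(M/Z)+CZ^{-1/4}$ is nonincreasing in $t$. Since $M/Z\geq1/2$, this ratio has a finite positive limit as $r\to0$. Also $\max\{g,0\}+E\geq Z/2$ by \eqref{eq ode1}, so $\dot Z\geq cZ$. Thus $Z\to\infty$, $M\to\infty$ and $\vartheta\to0$. We conclude that
\[
 1+W(r)/M(r)\longrightarrow\gamma<1\qquad\text{as }r\to0.
\]

Consider $u_r(x)=u(rx)/(r\sqrt{M(r)})$. As $M$ is comparable to the monotone function $Z$, we have $M(Rr)\leq CM(r)$ for $1\leq R\leq r_0/r$. Together with $W<0$, this bounds the energy of $u_r$ on every ball. The linear term, the quadratic term and the source all disappear under this rescaling. By Proposition~\ref{prop compact}, a subsequence converges to an entire solution $(U,0)$ with $U\geq0$, $U(0)=0$, $H(1)=1$ and $D=\gamma H$. This contradicts Lemma~\ref{lemma rigid}.

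Finally, \eqref{eq contact} follows from $Z\leq CY$ and \eqref{eq weiss}.
\end{proof}

\subsection{Blow-ups and the existence of flat balls}

\begin{proposition}\label{prop flatball}
Let $(u,0)$ be a solution in $\Om$ that is not harmonic. For every $\delta>0$ there are $B_{2r}(z)\subset\subset\Om$, $\lambda>0$, $c\in\R$ and a unit vector $e$ such that
\[
 \sup_{x\in B_2}\Bigl|\frac{u(z+rx)-c}\lambda-|x\cdot e|\Bigr|<\delta.
\]
\end{proposition}

\begin{proof}
It suffices to reach a wedge by finitely many successive blow-ups.

Some smooth function with nonzero gradient touches $u$ from below at a point of $\spt\mu$. Otherwise the continuous subharmonic function $u$ would be a viscosity solution of $|\nabla u|\Delta u=0$, and such solutions are harmonic by \cite[Lemma 6]{IS}. After a rescaling, we may therefore assume \eqref{eq touch} with $p\neq0$ and $0\in\spt\mu$. Proposition~\ref{prop contact} and the inequality $Z(r)\geq Z(1)$ give $|W|\leq C(1+\sqrt M)$.

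\medskip
\noindent\emph{Case 1: $M$ is unbounded.}
Choose $r_j\to0$ with $M(r_j)=\max_{[r_j,1]}M\to\infty$. The functions $u(r_jx)/(r_j\sqrt{M(r_j)})$ have locally bounded energy. A subsequence converges to an entire solution $U\geq0$ with $U(0)=0$, $H(1)=1$ and $D=H$. By Lemma~\ref{lemma rigid}, $U$ is a wedge.

\medskip
\noindent\emph{Case 2: $M$ is bounded.}
Then $Z$ is bounded, so $\int_0^1(Q+E)\,dr/r<\infty$. Along a sequence, $u(rx)/r$ converges to a one-homogeneous solution $U$ such that $\bar w=U-p\cdot x$ is nonnegative and vanishes on $\spt\Delta U$. By Lemma~\ref{lemma linear}, $\bar w\not\equiv0$, because $p\neq0$ and $0\in\spt\mu$. Hence $\Delta U\neq0$.

Let $\Pi\neq\R^n$ be the subspace of directions along which $\bar w$ is translation invariant. Suppose that $z\in\spt\Delta U\setminus\Pi$. Then $p\cdot x$ touches $U$ from below at $z$, and we repeat the argument there. In Case 1 we are done. In Case 2 the new $\bar w$ is invariant along $\Pi$ and, by homogeneity of the old one, along $z$. After finitely many steps we have $\spt\Delta U\subset\Pi$.

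By \eqref{eq holder}, $\Delta U$ does not charge subspaces of codimension two, so $\Pi=e^\perp$ for a unit vector $e$. Then $\nabla U=q^\pm$ on $\{\pm x\cdot e>0\}$, with $q^+-q^-=\kappa e$ and $\kappa>0$. The jump of $T(U)e$ across $\Pi$ is $-\kappa(q^++q^-)$, and it vanishes by stationarity. Thus $U$ is a wedge.
\end{proof}

\section{Regularity near a wedge}\label{sec flat}

\begin{theorem}\label{thm flat}
There is $\delta_0>0$ with the following property. If a solution in $B_2$ satisfies $\|u-|x_n|\|_{L^\infty(B_2)}+\|f\|\leq\delta_0$, then every point of $\spt\mu\cap B_{1/10}$ is regular and $\mu(B_{1/10})\geq c(n)>0$.
\end{theorem}

\subsection{Decay of the excess}

A pair $(c,\ell)$ is \emph{admissible} in $B_r(z)$ if $u\geq c$ in $B_r(z)$ and $\ell$ is a nonconstant affine function with $|\ell(z)|\leq r|\nabla\ell|$. Let $\nabla_\ell u$ be the component of $\nabla u$ orthogonal to $\nabla\ell$. With all integrals over $B_r(z)$, define
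\[
 \mathcal E(z,r;c,\ell)=\frac1{r^n|\nabla\ell|^2}\Bigl(\int\frac{|(u-c)^2-\ell^2|}{r^2}+\int|\nabla_\ell u|^2+\int(u-c)\,d\mu\Bigr)+\Bigl(\frac{r\|f\|_{L^\infty(B_r(z))}}{|\nabla\ell|}\Bigr)^{1/2}.
\]

\begin{lemma}\label{lemma decay}
There are $\eps_1,\theta\in(0,1/100)$ and $C$ with the following property. Suppose that $z\in\spt\mu$, that $(c,\ell)$ is admissible in $B_r(z)$, and that $\mathcal E(z,r;c,\ell)\leq\eps$ with $0<\eps\leq\eps_1$. Then some pair $(\tilde c,\tilde\ell)$, admissible in $B_{\theta r}(z)$, satisfies
\[
 \mathcal E(z,\theta r;\tilde c,\tilde\ell)\leq\eps/2,\qquad
 |\tilde c-c|+r|\nabla\tilde\ell-\nabla\ell|\leq C\eps r|\nabla\ell|.
\]
\end{lemma}

\begin{proof}
The dimensional constants $\theta$ and $C$ are fixed in Step 5. Suppose that the conclusion fails along a sequence $\eps_k\to0$. We normalize so that $z=0$, $r=1$, $c=0$ and $\ell=x_n+a_k$ with $|a_k|\leq1$. Then $u_k\geq0$ and $\|f_k\|\leq\eps_k^2$. We pass to subsequences without further mention.

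\medskip
\noindent\emph{Step 1: Linearization.}
The $u_k$ are nonnegative subsolutions bounded in $L^2$, so they are locally bounded. By Proposition~\ref{prop compact}, $u_k\to|x_n+a|$ with $a=\lim a_k$. Since $0\in\spt\mu_k$, Lemma~\ref{lemma linear} gives $a=0$. After a translation we have $\ell=x_n$, and the center of the ball is a point $y_k\to0$.

We work in $\mathcal C=B'_{1/2}\times(-1/2,1/2)$ and put $\Pi=\{x_n=0\}$. Then $\mu_k\rightharpoonup2\Hn\res\Pi$. By Lemma~\ref{lemma linear}, $\spt\mu_k$ eventually avoids each compact subset of $\mathcal C\setminus\Pi$. Set
\[
 U_k=\frac{u_k^2-x_n^2}{2\eps_k},\qquad
 w_k=\frac{u_k-|x_n|}{\eps_k},\qquad
 \Sigma_k=\frac{\nabla'u_k\otimes\nabla'u_k}{\eps_k}\,dx,\qquad
 \lambda_k=\frac{u_k\mu_k}{\eps_k}.
\]
The functions $U_k$ are bounded in $L^1$, and $|w_k|\leq2|U_k|/|x_n|$. Hence $w_k$ converges in $C^1_\loc(\mathcal C\setminus\Pi)$ to a harmonic function $w$. The bounded measures $\Sigma_k$ and $\lambda_k$ converge weakly to $\Sigma\geq0$ and $\lambda\geq0$, both supported on $\Pi$.

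Let $e_k=|\nabla u_k|^2$ and $J_k=\partial_nu_k\nabla'u_k$. The tangential and normal components of \eqref{eq stat} are
\begin{align}
 \nabla'e_k&=2\eps_k\diver'\Sigma_k+2\partial_nJ_k+2f_k\nabla'u_k,\label{eq tang}\\
 2\diver'J_k&=-\partial_ne_k+2\eps_k\partial_n\tr\Sigma_k-2f_k\partial_nu_k.\notag
\end{align}
We also have
\begin{equation}\label{eq outer}
 \Delta U_k=\frac{e_k-1}{\eps_k}+\lambda_k-\frac{u_kf_k}{\eps_k}.
\end{equation}
Eliminating $J_k$ and $e_k$, we find
\[
 \Delta^2U_k=2\diver'\diver'\Sigma_k+2\partial_n^2\tr\Sigma_k+\Delta\lambda_k,
\]
up to derivatives of order at most two of functions tending to zero in $L^1_\loc$. The second derivatives of the fundamental solution of $\Delta^2$ belong to $W^{1,1}_\loc$. Hence $U_k$ converges strongly in $L^1_\loc(\mathcal C)$. The limit is $U=|x_n|w$, and
\begin{equation}\label{eq biharm}
 \Delta^2U=2\diver'\diver'\Sigma+2\partial_n^2\tr\Sigma+\Delta\lambda.
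\end{equation}

\medskip
\noindent\emph{Step 2: The equations on $\Pi$.}
For $t>0$ and $\phi\in C_c^\infty(B'_{1/2})$, put
\[
 b(x',t)=w(x',t)+w(x',-t),\qquad\beta_\phi(t)=\int b(x',t)\phi(x')\,dx'.
\]
Then $\beta_\phi''=-\beta_{\Delta'\phi}$, and $t\beta_{\Delta'\phi}$ is integrable near $0$. So $\beta_\phi$ is continuous up to $0$. Applying this to the iterated Laplacians of $\phi$ shows that $\beta_\phi$ is smooth up to $0$.

Let $\zeta\in C_c^\infty(-1/2,1/2)$ be even and equal to one near $0$. Test \eqref{eq biharm} with $\frac12\phi(x')x_n^2\zeta(x_n/\delta)$ and let $\delta\to0$. Since $\int_0^\infty t\,(t^2\zeta/2)''''\,dt=1$, the left side tends to $\beta_\phi(0)$. Hence the distributional trace of $b$ is the measure
\begin{equation}\label{eq trace}
 \tau:=b(\cdot,0+)=\lambda+2\tr\Sigma.
\end{equation}

Next, \eqref{eq outer} and two integrations by parts give
\[
 \lim_k\int\frac{e_k-1}{\eps_k}\,\phi\zeta
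 =\int_0^\infty t\bigl(\beta_\phi\zeta''-\beta_\phi''\zeta\bigr)dt-\lambda(\phi)
 =-\tau(\phi)-\lambda(\phi)-2\int_0^\infty\beta_\phi\zeta'\,dt.
\]
For $i<n$, since $\zeta'$ vanishes near $0$,
\[
 \lim_k\frac1{\eps_k}\int(J_k)_i\,\phi\zeta'=-\int_0^\infty\beta_{\partial_i\phi}\,\zeta'\,dt.
\]
Testing the $i$th component of \eqref{eq tang} with $\phi\zeta$ gives
\[
 \int\frac{e_k-1}{\eps_k}\,\partial_i\phi\,\zeta-2\sum_{j<n}\int\partial_j\phi\,\zeta\,d(\Sigma_k)_{ij}-\frac2{\eps_k}\int(J_k)_i\,\phi\zeta'=o(1).
\]
In the limit the two integrals containing $\zeta'$ cancel. Thus $(\tau+\lambda)I+2\Sigma$ is divergence free. By \eqref{eq trace},
\begin{equation}\label{eq plane}
 \diver'\bigl((\lambda+\tr\Sigma)I+\Sigma\bigr)=0\qquad\text{in }B'_{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 3: An estimate at contact points.}
Define the limiting level
\[
 m(x')=\liminf_{k\to\infty,\ y\to(x',0)}\frac{u_k(y)}{\eps_k}\in[0,\infty].
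\]
This function is lower semicontinuous. Approximating it from below by continuous functions gives $\lambda\geq2m\,dx'$. In particular, $m$ is finite almost everywhere.

Suppose that a paraboloid touches $m$ locally from below at a point $z'$. Translating, we write $z'=0$ and take the paraboloid in the form $\varphi(x')=m_0+p\cdot x'-K|x'|^2$, with $m_0=m(0)$. Then $\rho:=\lambda-2\varphi\,dx'$ is nonnegative near $0$. We claim that, for small $r$,
\begin{equation}\label{eq small}
 (\rho+2\tr\Sigma)(B_r')\leq C_\varphi r^n.
\end{equation}
Here and in Step 4, $C_\varphi$ may depend on $\varphi$ and on the neighborhood of contact.

Increasing $K$ changes $\rho(B_r')$ by $O(r^{n+1})$, so we may assume that the contact is strict. Off $\Pi$ we have $u_k/\eps_k\to\infty$. Hence, along a subsequence, $u_k-\eps_k\varphi$ attains its minimum over a fixed small ball at points $z_k\to0$, with $u_k(z_k)/\eps_k\to m_0$. After a fixed rescaling, \eqref{eq touch} holds at $z_k$ with slope and $\Lambda$ of order $\eps_k$. Let
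\[
 M_k(r)=r^{-n-1}\int_{\partial B_r(z_k)}\bigl(u_k-u_k(z_k)-\eps_k\nabla\varphi(z_k')\cdot(x'-z_k')\bigr)^2.
\]
For small $r>0$ we have $M_k\to\sigma_n/n$, locally uniformly. So \eqref{eq contact} gives $rM_k'\geq-C_\varphi\eps_k$ on each compact interval of small radii once $k$ is large, with $C_\varphi$ independent of the interval.

Expand the square, using $u_k^2=x_n^2+2\eps_kU_k$ and the fact that $|x_n|\,p\cdot x'$ is odd. We obtain
\[
 M_k(r)=\frac{\sigma_n}n+\frac{\sigma_n(z_k)_n^2}{r^2}+2\eps_kF_k(r),
\]
where $F_k$ converges in $L^1_\loc(dr)$ to
\[
 F(r)=r^{-n-1}\int_{\partial B_r}|x_n|(w-m_0).
\]
The middle term is nonincreasing in $r$. Therefore $rF'\geq-C_\varphi$ in distributions.

To compute $F'$, let $\psi=\psi(|x|)$ be smooth, compactly supported and constant near the origin. Apply Green's identity to $b-2m_0$ and $x_n\psi$ in $\{x_n>\delta\}$, and let $\delta\to0$ using Step 2. Since $\Delta(x_n\psi)=x_nr^{-n-1}(r^{n+1}\psi')'$, we get
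\[
 \int F(r)\,(r^{n+1}\psi')'\,dr=-\int\psi\,d(\tau-2m_0\,dx').
\]
Thus $r^{n+1}F'(r)=-(\tau-2m_0\,dx')(B_r')$. Now \eqref{eq small} follows from \eqref{eq trace} and $\int_{B_r'}(m_0-\varphi)=O(r^{n+1})$.

\medskip
\noindent\emph{Step 4: The level is constant and $\Sigma=0$.}
We first show that $p=0$ in Step 3. In this step we drop the primes on points of $\R^{n-1}$, and write $\omega=x/|x|$. By \eqref{eq plane}, the tensor $\mathcal S=(\rho+\tr\Sigma)I+\Sigma$ satisfies
\begin{equation}\label{eq S}
 \int DX:d\mathcal S=2\int\nabla\varphi\cdot X\,dx.
\end{equation}
For $\xi\in\R^{n-1}$ with $|\xi|\leq1/2$, let $\psi=|x|^{-n}(1+\xi\cdot\omega)$ and $\xi^\perp=\xi-(\xi\cdot\omega)\omega$. Since $x\cdot\nabla\psi=-n\psi$ and the dimension is $n-1$, away from the origin we have
\[
 D(\psi x):\mathcal S=-\psi\rho-n\psi\,\Sigma\omega\cdot\omega+|x|^{-n}\Sigma\omega\cdot\xi^\perp\leq|\xi|^2|x|^{-n}\tr\Sigma.
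\]
The last inequality uses $\rho\geq0$, $\Sigma\geq0$ and Young's inequality.

In \eqref{eq S}, take the field $\psi x$, cut off between the radii $\delta$ and $2\delta$ and again at a fixed small radius. By \eqref{eq small}, the cutoffs contribute $O(1)$ as $\delta\to0$, and the left side is at most $C_\varphi|\xi|^2\log(1/\delta)+O(1)$. The right side equals $c(n)\,p\cdot\xi\,\log(1/\delta)+O(1)$, with $c(n)>0$. Hence $p\cdot\xi\leq C_\varphi|\xi|^2$ for all $|\xi|\leq1/2$, and so $p=0$.

Now fix $s<s'<1/2$. The function $m$ is nonnegative and finite on a dense set. Thus, for $N$ large and every $y\in B_s'$, the function $m+N|\cdot-y|^2$ attains its minimum over $\overline{B'_{s'}}$ at an interior point. The contact slope vanishes there, so that point is $y$. Therefore $m(y)\leq m(x)+N|x-y|^2$ for all $x,y\in B_s'$. It follows that $m$ is constant in $B'_{1/2}$, and $0\leq m\leq C$ because $\lambda$ has bounded mass.

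The constant $m$ touches at every point. By \eqref{eq small}, the nonnegative measure $\lambda-2m\,dx+2\tr\Sigma$ has $(n-1)$-dimensional density zero everywhere in $B'_{1/2}$, so it vanishes. Thus
\begin{equation}\label{eq vanish}
 \Sigma=0,\qquad\lambda=2m\,\Hn\res\Pi.
\end{equation}

\medskip
\noindent\emph{Step 5: Conclusion.}
Let $c_k=\min\{\eps_km,\inf_{B_{1/4}}u_k\}$, so that $c_k/\eps_k\to m$. Then
\[
 \frac{(u_k-c_k)^2-x_n^2}{2\eps_k}\longrightarrow\widetilde U=|x_n|(w-m)\qquad\text{in }L^1_\loc(\mathcal C).
\]
By \eqref{eq biharm} and \eqref{eq vanish}, $\widetilde U$ is biharmonic, and $\|\widetilde U\|_{L^1(\mathcal C)}\leq C$. It vanishes on $\Pi$, because $\widetilde U(\cdot,t)+\widetilde U(\cdot,-t)=t(b-2m)$ tends to zero in distributions. Hence $|\widetilde U-x_n\ell_0|\leq C|x|^3$ in $B_{1/4}$, for an affine function $\ell_0$ whose coefficients are bounded by $C$.

Put $\ell_k=x_n+\eps_k\ell_0$. For large $k$, the pair $(c_k,\ell_k)$ is admissible in $B_\theta(y_k)$. The first term of its excess is at most $C\theta\eps_k+o(\eps_k)$. The second and third terms are $o(\eps_k)$, by \eqref{eq vanish} and $|\nabla_{\ell_k}u_k|\leq|\nabla'u_k|+C\eps_k|\nabla u_k|$. The last term is at most $2\sqrt\theta\,\eps_k$. Choosing $\theta$ with $C\theta+2\sqrt\theta\leq1/4$ gives a contradiction.
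\end{proof}

\subsection{Reflection across the free boundary}

The last part of the following proof is the reflection argument familiar from segregation problems \cite{CL,TT}.

\begin{proof}[Proof of Theorem~\ref{thm flat}]
In this proof, $o(1)$ denotes a quantity that tends to zero with $\delta_0$. The lower bound on $\mu(B_{1/10})$ follows by testing with a cutoff.

Let $\Gamma=\spt\mu$ and $z\in\Gamma\cap B_{1/2}$. Proposition~\ref{prop compact} gives $\mathcal E(z,1;-\delta_0,x_n)\leq\eps$, with $\eps=o(1)$ independent of $z$. Iterating Lemma~\ref{lemma decay}, we obtain pairs $(c_j,\ell_j)$, admissible in $B_{\theta^j}(z)$, with excess at most $2^{-j}\eps$ and
\[
 |c_{j+1}-c_j|\leq C2^{-j}\theta^j\eps,\qquad|\nabla\ell_{j+1}-\nabla\ell_j|\leq C2^{-j}\eps.
\]
Let $q_z=\lim\nabla\ell_j$, so that $|q_z-e_n|\leq C\eps$. As in the first paragraph of Step 1, small excess implies that $(u(z+\theta^jx)-c_j)/\theta^j$ is uniformly close to $|\nabla\ell_j\cdot x|$ on $B_{1/2}$. Therefore $c_j\to u(z)$. Moreover, the rescalings $(u(z+rx)-u(z))/r$ converge to $|q_z\cdot x|$ as $r\to0$, and they are within $o(1)$ of $|x_n|$ on $B_2$ for all $r\leq1/4$. Since $u\geq c_j$ in $B_{\theta^j}(z)$, we also have
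\begin{equation}\label{eq level}
 u(x)\geq u(z)-C|x-z|^{1+\beta}\quad\text{in }B_1(z),\qquad\text{where }\theta^\beta=1/2.
\end{equation}

For small $\delta_0$, Lemma~\ref{lemma linear} and testing with cutoffs give two properties, for all such $z$ and all $r\leq1/4$. First, $\Gamma\cap B_r(z)\subset\{|x_n-z_n|\leq r/100\}$. Second, each point of $B_r(z)\cap\{x_n=z_n\}$ lies within $r/100$ of $\Gamma$. In the same way, $\Gamma\cap B_1\subset\{|x_n|\leq1/100\}$ and $\Gamma$ meets $B_{1/100}$.

By the first property, the part of $\Gamma\cap B_{1/2}$ over $B'_{1/10}$ lies in a Lipschitz graph. It is the whole graph. Indeed, if $y'\in B'_{1/10}$ had distance $d>0$ from the projection of $\Gamma\cap\overline{B_{1/3}}$, the second property at a nearest point, with $r=2d$, would give a nearer point.

By \eqref{eq level}, the restriction of $u$ to this graph is H\"older continuous with exponent $1+\beta$. Hence it equals a constant $c$. The closeness of the rescalings to $|x_n|$ shows that $u>c$ in $B_{1/10}\setminus\Gamma$.

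Let $\Om^\pm$ be the parts of $B_{1/10}$ above and below $\Gamma$, and let $u^\pm=(u-c)\one_{\Om^\pm}$. Kato's inequality for $(u^\pm-\eta)_+$, with $\eta\downarrow0$, shows that $\mu^\pm=\Delta u^\pm+f\one_{\Om^\pm}$ are nonnegative measures on $\Gamma$. Their sum is $\mu$. At each $z\in\Gamma\cap B_{1/10}$, the linear rescalings of $u^\pm$ converge to $\max\{\pm q_z\cdot x,0\}$. Hence $\mu^+(B_r(z))/\mu(B_r(z))\to1/2$, and differentiation of measures gives $\mu^+=\mu^-$.

Thus $h=u^+-u^-$ satisfies $\Delta h=-f\sign h$ and $u=c+|h|$. Finally, $\nabla h(z)=q_z\neq0$ on $\Gamma$, which proves \eqref{eq regular}.
\end{proof}

\section{Almost everywhere regularity}\label{sec proof}

At each scale, either $\mu$ is comparable to the oscillation of $u$, or $u$ is nearly harmonic. The next two lemmas treat these cases.

\begin{lemma}\label{lemma big}
For every $\eta>0$ there is $c_\eta>0$ with the following property. If a solution in $B_8$ has $\osc_{B_8}u\leq1$, $\|f\|\leq c_\eta$ and $\mu(B_2)\geq\eta$, then $\mu(\mathcal R\cap B_3)\geq c_\eta$.
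\end{lemma}

\begin{proof}
Otherwise, after subtracting constants, a sequence of counterexamples converges to a solution $(u,0)$ that is not harmonic in $B_3$. Apply Proposition~\ref{prop flatball} in $B_3$ with $\delta=\delta_0/2$. For large $k$, Theorem~\ref{thm flat} applies to $u_k$ in the resulting fixed ball. Thus $\mu_k(\mathcal R_k\cap B_3)$ is bounded away from zero, a contradiction.
\end{proof}

Put $\Psi(z,r)=r^{n-2}\osc_{B_{8r}(z)}u$.

\begin{lemma}\label{lemma smallmass}
There is $\eta>0$ with the following property. Suppose that a solution in $B_8$ has $\osc_{B_8}u\leq1$, $\|f\|\leq\eta$ and $\mu(B_2)\leq\eta$. Then every set $A\subset\spt\mu\cap B_1$ is covered by finitely many balls $B_{r_i}(z_i)$ with $z_i\in A$, $r_i\leq1/2$ and $\sum_i\Psi(z_i,r_i)\leq1/2$.
\end{lemma}

\begin{proof}
Consider counterexamples $u_k$, $A_k$ with $\eta_k\to0$. After subtracting constants, a subsequence converges to a function $u$ that is harmonic in $B_2$.

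If $u$ is constant in $B_2$, cover $A_k$ by a bounded number of balls of radius $1/16$ centered on $A_k$. The corresponding sum tends to zero.

Otherwise, the compact set $\{\nabla u=0\}\cap\overline{B_1}$ has Hausdorff dimension at most $n-2$; see for instance \cite{CNV}. Cover it by finitely many open balls with $\sum r_i^{n-2+\alpha}$ as small as we please. By Lemma~\ref{lemma linear}, these balls cover $A_k$ for large $k$. Discard those that miss $A_k$, recenter the others on $A_k$, and double their radii. By \eqref{eq holder}, $\Psi(z_i,r_i)\leq Cr_i^{n-2+\alpha}$.

In both cases we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The statement is local, so we may assume that $f$ is bounded. Write $\mu=\mu_a+\mu_s$ for the Lebesgue decomposition. By \eqref{eq regular}, $\mu\res\mathcal R=2|\nabla u|\,\Hn\res\mathcal R$, and this measure is singular. It remains to show that $\mu_s(\Om\setminus\mathcal R)=0$ and to identify $\mu_a$.

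\medskip
\noindent\emph{The singular part.}
Fix $\eta$ as in Lemma~\ref{lemma smallmass}. Let $A_j$ be the set of $z\in\spt\mu$ with $B_{8/j}(z)\subset\subset\Om$ such that
\[
 \mu(B_{2r}(z))\leq\eta\Psi(z,r)\quad\text{and}\quad r^n\|f\|\leq\eta\Psi(z,r)\qquad\text{for all }r\leq1/j.
\]
Let $z\in A_j$. Apply Lemma~\ref{lemma smallmass} $k$ times, each time in all the balls of the previous cover. This covers $A_j\cap B_{1/j}(z)$ by balls centered on $A_j$ with $\sum\Psi(z_i,r_i)\leq2^{-k}\Psi(z,1/j)$. Since $\mu(B_{r_i}(z_i))\leq\eta\Psi(z_i,r_i)$, we conclude that $\mu(A_j)=0$.

At $\mu_s$-almost every $z$ we have $r^{-n}\mu(B_r(z))\to\infty$. Testing with a cutoff gives
\[
 \mu(B_{3r}(z))\leq C\bigl(\Psi(z,r)+r^n\|f\|\bigr),
\]
so $r^{-n}\Psi(z,r)\to\infty$ at such a point. If in addition $z\notin\bigcup_jA_j$, there are radii $r_k\to0$ with $\mu(B_{2r_k}(z))>\eta\Psi(z,r_k)$. For large $k$, Lemma~\ref{lemma big} gives
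\[
 \mu(\mathcal R\cap B_{3r_k}(z))\geq c_\eta\Psi(z,r_k)\geq c\,\mu(B_{3r_k}(z)).
\]
By the Besicovitch differentiation theorem, $\mathcal R$ has $\mu$-density zero at $\mu$-almost every point outside $\mathcal R$. Hence $\mu_s(\Om\setminus\mathcal R)=0$.

\medskip
\noindent\emph{The absolutely continuous part.}
Let $z$ be an $L^2$ Lebesgue point of $\nabla u$ with $\nabla u(z)\neq0$. By Proposition~\ref{prop compact}, the linear rescalings at $z$ converge locally uniformly to $\nabla u(z)\cdot x$. Lemma~\ref{lemma linear} then gives $z\notin\spt\mu$. So $\mu_a$ vanishes on $\{\nabla u\neq0\}$.

By a theorem of Ambrosio, Ponce and Rodiac \cite{APR}, whenever $\Delta u$ is a Radon measure, its absolutely continuous part vanishes almost everywhere on $\{\nabla u=0\}$. Thus $\mu_a=f\,dx$ on that set, and \eqref{eq main} follows.

When $f=0$, the functions $h$ in \eqref{eq regular} are harmonic and $\mu=\mu\res\mathcal R$. The remaining assertions hold with $S=\spt\mu\setminus\mathcal R$.
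\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor coulomb}]
We have $u\in H^1_\loc(\R^n)$ and $\Delta u+\Delta V=\mu$. By dominated convergence and \eqref{eq chord},
\[
 \frac d{dt}\Big|_{t=0}I_V\bigl((\mathrm{id}+tX)_\#\mu\bigr)=-\int DX:dA_\mu+2\int X\cdot\nabla V\,d\mu.
\]
Apply Lemma~\ref{lemma stress} in a ball containing the supports of $\mu$ and $X$, so that $w=-V$. The vanishing of the derivative is then \eqref{eq force}. Hence $u$ is a stationary subsolution with source $\Delta V$, and Theorem~\ref{thm main} applies.
\end{proof}

\end{document}
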